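# The derived dual of the fraction field of Nagata's ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be Nagata's noetherian domain with maximal ideals of prescribed heights $d_1,d_2,\dots$, and let $Q$ be its field of fractions. Over every ground field, we find all $i$ for which $\operatorname{Ext}^i_R(Q,R)\ne0$. When the heights tend to infinity and the ground field has cardinality at least $\aleph_\omega$, these degrees are $d_1,d_2,\dots$ together with the degree $2$, which occurs even if no maximal ideal has height $2$. In particular, two questions of Sather-Wagstaff and Totushek have affirmative answers.

## Introduction

Theorem (0.2) below lists the degrees in which $\mathbf R\mathrm{Hom}_R(Q,R)$ has cohomology, when $R$ is one of Nagata's rings and $Q$ is its fraction field. For any domain, this complex compares $R$ with its derived completion along all hypersurfaces at once, through the triangle
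$$\mathbf R\mathrm{Hom}_R(Q,R)\longrightarrow R\longrightarrow \mathbf R\!\varprojlim_{h\ne0}R/hR\overset{+}{\longrightarrow}.$$
Its first cohomology is the subject of Matlis's theory of cotorsion modules [M]. The complex is nonzero exactly when the zero ideal lies in the cosupport of $R$, in the sense of [BIK].

The answer has long been known to depend on cardinalities. Osofsky [O1] proved that $Q$ has projective dimension $\min(d,c+1)$ over a $d$-dimensional regular local ring which, like its residue field, has cardinality $\aleph_c$. Gruson [G] showed that $\operatorname{Ext}^1(Q,R)=0$ for $R=k[x,y]$ with $k$ uncountable. Thompson [T] proved that countable noetherian rings have full cosupport. Nakamura [Nk] proved the same for affine algebras over a field, and obtained cases of a conjecture of Gruson which places the cohomology in a single degree.

Sather-Wagstaff and Totushek [ST] considered Nagata's infinite-dimensional ring over a field of cardinality at least $\aleph_\omega$, and showed that $Q$ has infinite projective dimension. They asked whether $\operatorname{Ext}^i_R(Q,R)$ is nonzero for arbitrarily large $i$ [ST, Question 2.8], and whether it is nonzero for even one $i$ [ST, Question 2.9]. We answer both questions, and determine the vanishing degrees as well.

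Here is the setting. Let $N$ be either $\{1,\dots,s\}$ with $s\ge1$, or the set of all positive integers. Let $(d_\nu)_{\nu\in N}$ be any family of positive integers. Let $X$ be the disjoint union of sets $X_\nu$ of indeterminates, with $|X_\nu|=d_\nu$. For a field $k$, put $\mathfrak p_\nu=(X_\nu)k[X]$ and
$$R=R_k:=U^{-1}k[X],\qquad U:=k[X]\smallsetminus\bigcup_\nu\mathfrak p_\nu,\qquad Q:=k(X).\tag{0.1}$$
Then $R$ is a regular noetherian domain. Its maximal ideals are the $\mathfrak m_\nu=\mathfrak p_\nu R$, of height $d_\nu$, and each nonzero element lies in only finitely many of them ([Na, Appendix A1, Example 1]; see Remark (0.3)(a)).

Define $c$ by $|R|=\aleph_c$ if $|R|<\aleph_\omega$, and put $c=\infty$ otherwise. Thus $c=0$ when $k$ is finite or countable. Put
$$D:=\begin{cases}\{d_\nu\mid\nu\in N\}\cup\{2\}&\text{if } d_\nu\ge2\text{ for infinitely many }\nu,\\ \{d_\nu\mid\nu\in N\}&\text{otherwise.}\end{cases}$$

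**Theorem (0.2).** *For every field $k$ and every family $(d_\nu)$,*
$$\operatorname{Ext}^i_R(Q,R)\ne0\iff i=\min(e,\,c+1)\ \text{ for some }e\in D.$$

**Corollary (0.2.1).** *If $N$ is infinite, $d_\nu\to\infty$ and $|k|\ge\aleph_\omega$, then*
$$\{\,i\mid \operatorname{Ext}^i_R(Q,R)\ne0\,\}=\{2,d_1,d_2,d_3,\dots\}.$$
*In particular, Questions 2.8 and 2.9 of [ST] have affirmative answers.*

After the preparations in §1, we reduce the theorem in §2 to a vanishing statement for finite $N$. That statement is proved in §§3–4. Further consequences are collected in §5.

**Remarks (0.3).** **(a)** No growth condition on the $d_\nu$ is needed for the properties stated after (0.1). A nonzero polynomial lies in finitely many $\mathfrak p_\nu$. Suppose that an ideal $\mathfrak a\subset k[X]$ lies in no $\mathfrak p_\nu$. Choose $0\ne g\in\mathfrak a$, and let $F=\{\nu\mid g\in\mathfrak p_\nu\}$. If $F$ is empty then $g\in U$. Otherwise choose $g'\in\mathfrak a$ outside $\bigcup_{\nu\in F}\mathfrak p_\nu$, and a variable $x\in X_\nu$ with $\nu\in F$. Since the $\mathfrak p_\nu$ are monomial ideals, $g'+x^rg\in U$ for $r>\deg g'$. This identifies the maximal ideals, and the rest of Nagata's argument is unchanged.

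**(b)** The extra degree comes from infinite sums of polar parts. Choose $x_\nu\in X_\nu$. Near any one maximal ideal, the series $\sum_\nu 1/x_\nu$ has only finitely many singular terms, but no rational function has all of these poles. The group measuring this obstruction turns out to be a $Q$-vector space. When $c\ge2$ and all $d_\nu\ge3$, it is the whole of $\operatorname{Ext}^2_R(Q,R)$; see Proposition (1.4).

**(c)** We use two standard upper bounds. The global dimension of $R$ is $\sup d_\nu$. Also $\operatorname{pd}_RQ\le c+1$, because a direct limit of projective modules over a directed set of cardinality at most $\aleph_c$ has projective dimension at most $c+1$ [O2].

**(d)** Descent to a subfield is also a tool in [Nk], and induction along $\aleph_0,\aleph_1,\dots$ is familiar from [O1]. The main additional ingredient here is the purely geometric Proposition (3.1), about generic hypersurface sections.

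## 1. Change of field, localization, and polar parts

For nonempty $N'\subset N$, let $R_{N'}$ be the localization of $R$ at the complement of $\bigcup_{\nu\in N'}\mathfrak m_\nu$. It is the ring (0.1) for the subfamily $(d_\nu)_{\nu\in N'}$ over the field $k(X_\nu:\nu\notin N')$. It has the same fraction field and the same invariant $c$ as $R$. Put $R_\emptyset=Q$. For a module $M$ over any localization $R'$ of $R$, we identify $\operatorname{Ext}^i_R(Q,M)$ with $\operatorname{Ext}^i_{R'}(Q,M)$.

**Lemma (1.1).** *If $k$ is algebraic over $k_0$, then $R_k=R_{k_0}\otimes_{k_0}k$ and $k(X)=k_0(X)\otimes_{k_0}k$.*

*Proof.* The second equality is clear. The ring $R_{k_0}\otimes k$ is a localization of $k[X]$ contained in $R_k$, and it is integral over $R_{k_0}$. Its quotient by the extension of the $\nu$-th maximal ideal of $R_{k_0}$ is the field $k(X_\mu:\mu\ne\nu)$. So these extensions are its only maximal ideals, and every element of $U$ is a unit in it. ∎

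**Proposition (1.2).** *An uncountable field $k$ has a subfield $k_0$ of the same cardinality with the following property. Put $R_0=R_{k_0}$ and $Q_0=k_0(X)$. If $e:=\operatorname{pd}_{R_0}Q_0$ is finite, then $\operatorname{Ext}^e_R(Q,R)\ne0$.*

*Proof.* Put $\lambda=|k|$. Choose a transcendence basis of $k$ over its prime field; it has $\lambda$ elements. Let $k_0$ be generated by their squares. Then $k$ is algebraic of degree $\lambda$ over $k_0$. By (1.1), $R$ is a free $R_0$-module of rank $\lambda$ and $Q=Q_0\otimes_{R_0}R$. Hence
$$\operatorname{Ext}^e_R(Q,R)\cong\operatorname{Ext}^e_{R_0}\bigl(Q_0,R_0^{(\lambda)}\bigr).$$
Take a projective resolution $P_\bullet$ of $Q_0$ of length $e$, whose terms have cardinality at most $\lambda$. Since $e$ is the projective dimension, the identity of $P_e$ has nonzero class in $\operatorname{Ext}^e_{R_0}(Q_0,P_e)$. As $P_e$ is a direct summand of $R_0^{(\lambda)}$, the assertion follows. ∎

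**Proposition (1.3).** *Let $i\ge1$.*

(a) *If $i=d_\nu$, then $\operatorname{Ext}^i(Q,R)\to\operatorname{Ext}^i(Q,R_{\mathfrak m_\nu})$ is surjective.*

(b) *If $i$ is none of the $d_\nu$, and $N'=\{\nu\mid d_\nu>i\}$, then $\operatorname{Ext}^i(Q,R)\to\operatorname{Ext}^i(Q,R_{N'})$ is bijective.*

*Proof.* Since $R$ is regular, its minimal injective resolution $C^\bullet$ has terms
$$C^h=\bigoplus_{\operatorname{ht}\mathfrak p=h}E(R/\mathfrak p).$$
Localizing $C^\bullet$ deletes the summands indexed by the primes that do not survive.

(a) The localization of $C^\bullet$ at $\mathfrak m_\nu$ ends in degree $i$, with the term $E(R/\mathfrak m_\nu)$. This summand of $C^i$ consists of cocycles, since $\mathfrak m_\nu$ is maximal. So every class in $\operatorname{Ext}^i(Q,R_{\mathfrak m_\nu})$ lifts.

(b) A prime that does not survive in $R_{N'}$ lies in some $\mathfrak m_\nu$ with $d_\nu<i$. Thus $C^\bullet\to C^\bullet\otimes R_{N'}$ is a degreewise split surjection whose kernel is zero in degrees $\ge i$. Apply $\operatorname{Hom}(Q,-)$ and take cohomology. ∎

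**Proposition (1.4).** *Suppose that $N$ is infinite. Put $R_s=R_{\{1,\dots,s\}}$, so that $R_1\supset R_2\supset\cdots$, and put $\Lambda=\varprojlim^1_sR_s$.*

(a) *$\Lambda$ is a nonzero $Q$-vector space.*

(b) *Suppose that $\operatorname{Ext}^j(Q,R_s)=0$ for all $s$ and all $j\le i$. Then $\operatorname{Ext}^i(Q,R)$ is isomorphic to $\Lambda$ if $i=2$, and is zero otherwise.*

*Proof.* (a) We have $\varprojlim R_s=\bigcap R_s=R$. Let $0\ne h\in R$. Since $h$ lies in finitely many maximal ideals, $R_s/hR_s=R/hR$ for large $s$. The sequences $0\to R_s\xrightarrow{h}R_s\to R_s/hR_s\to0$ therefore give an exact sequence
$$0\to R\xrightarrow{h}R\to R/hR\to\Lambda\xrightarrow{h}\Lambda\to0.$$
So $h$ acts bijectively on $\Lambda$.

Next, $\Lambda$ is the cokernel of $Q\to\varprojlim Q/R_s$. Choose $x_\nu\in X_\nu$. Since $x_\nu$ is a unit of $R_s$ for $\nu>s$, the sums $\sum_{\nu\le s}1/x_\nu$ define an element of $\varprojlim Q/R_s$. A preimage in $Q$ would belong to no $R_{\mathfrak m_\nu}$, so its denominator would lie in every $\mathfrak m_\nu$. This is impossible, and hence $\Lambda\ne0$.

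(b) Put $H=\mathbf R\!\varprojlim R_s$. There is a triangle $\Lambda[-2]\to R\to H\xrightarrow{+}$. The Milnor exact sequence and the hypothesis give $\operatorname{Ext}^j(Q,H)=0$ for $j\le i$. Hence $\operatorname{Ext}^i(Q,R)\cong\operatorname{Ext}^{i-2}(Q,\Lambda)$. By (a), $\mathbf R\mathrm{Hom}(Q,\Lambda)=\Lambda$. ∎

## 2. Proof of Theorem (0.2): reduction to finitely many maximal ideals

We assume the following result for now. Its proof is completed in §4.

**Proposition (2.1).** *Suppose that $N$ is finite. If $i\le c$ and $i<d_\nu$ for all $\nu$, then $\operatorname{Ext}^i_R(Q,R)=0$.*

Since $R$ is not a field, $\operatorname{Hom}(Q,R)=0$. By Remark (0.3)(c), $\operatorname{Ext}^i(Q,R)=0$ for $i>c+1$.

If $c=0$, choose a cofinal, strictly decreasing sequence of nonzero principal ideals $h_jR$. Then $Q=\bigcup h_j^{-1}R$, and
$$\operatorname{Ext}^1(Q,R)=\varprojlim{}^1\,h_jR=\operatorname{coker}\bigl(R\to\varprojlim R/h_jR\bigr).$$
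This is nonzero, since $R$ is countable and the inverse limit is not. That proves the theorem for $c=0$.

From now on let $c\ge1$. We first show that
$$\operatorname{Ext}^{\min(d_\nu,\,c+1)}(Q,R_{\mathfrak m_\nu})\ne0\qquad(\nu\in N).\tag{2.2}$$
Apply (1.2) to the local ring $R_{\mathfrak m_\nu}=R_{\{\nu\}}$. By Remark (0.3)(c), we obtain a nonzero Ext in some degree $e\le\min(d_\nu,c+1)$. Proposition (2.1) forces equality.

*Degrees $1\le i\le c$.* If $i=d_\nu$ for some $\nu$, then $\operatorname{Ext}^i(Q,R)\ne0$ by (2.2) and (1.3)(a).

Otherwise (1.3)(b) allows us to replace $R$ by $R_{N'}$, where $N'=\{\nu\mid d_\nu>i\}$. If $N'$ is empty or finite, then $\operatorname{Ext}^i$ vanishes, trivially or by (2.1). If $N'$ is infinite, then (2.1) supplies the hypothesis of (1.4)(b) for $R_{N'}$, so $\operatorname{Ext}^i\ne0$ exactly when $i=2$.

Thus, in this range, $\operatorname{Ext}^i(Q,R)\ne0$ if and only if $i\in D$.

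*The degree $i=c+1$, for finite $c$.* If all $d_\nu\le c$, then $\operatorname{Ext}^{c+1}(Q,R)=0$ by the bound on global dimension.

Suppose that some $d_\nu\ge c+1$, and take $R_0,Q_0$ as in (1.2). By (2.2) for $R_0$, the module $Q_0$ has projective dimension at least $c+1$ over a localization of $R_0$. Hence $\operatorname{pd}_{R_0}Q_0=c+1$, and (1.2) gives $\operatorname{Ext}^{c+1}(Q,R)\ne0$.

Since $D$ and $\{d_\nu\}$ have the same supremum, this is what the theorem asserts. ∎

## 3. Generic hypersurface sections

In this section and the next, $N$ is finite and $d:=\min d_\nu$. For a field $K$, write $B_K$ for the semilocal ring (0.1) over $K$. Let $w_1,\dots,w_p$ be the monomials obtained by multiplying one variable from each $X_\nu$. They generate the maximal ideal of each $(B_K)_{\mathfrak m_\nu}$, and so they generate the Jacobson radical of $B_K$.

Fix $n$ with $0\le n<d$, and put $[n]=\{1,\dots,n\}$. A *cube* is a functor $I\mapsto G_I$ from the subsets of $[n]$, ordered by inclusion, to abelian groups. Its complex $G^\bullet$ has terms $G^q=\bigoplus_{|I|=q}G_I$, with the usual alternating differential $\delta$.

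For $j\in[n]$, let $a_j=(a_{j1},\dots,a_{jp})$ be new indeterminates. Write $a_I=(a_j)_{j\in I}$, and put
$$f_j=\sum_la_{jl}w_l,\qquad T_I=B_{K(a_I)}/(f_j:j\in I).$$
At each maximal ideal of $B_{K(a_I)}$, the $f_j$ with $j\in I$ form part of a regular system of parameters. So $T_I$ is regular, of dimension $d_\nu-|I|\ge1$ at its $\nu$-th maximal ideal. The $T_I$ form a cube of $B_K$-modules. Put
$$M_n(K):=H^n(T^\bullet)=\operatorname{coker}\Bigl(\bigoplus_jT_{[n]\smallsetminus\{j\}}\to T_{[n]}\Bigr).$$
In particular $M_0(K)=B_K$.

**Proposition (3.1).** (a) *$H^q(T^\bullet)=0$ for $q<n$.*

(b) *The module $M_n(K)$ has a finite filtration by $B_K$-submodules whose factors $G$ satisfy $\bigcap_mw_1^mG=0$.*

**Corollary (3.1.1).** *Let $0\le j<d-1$. Let $a=(a_1,\dots,a_p)$ be algebraically independent over $K$, and put $f=\sum a_lw_l$. There is an exact sequence*
$$0\to M_j(K)\to M_j(K(a))/fM_j(K(a))\to M_{j+1}(K)\to0.$$

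*Proof.* Take $n=j+1$, and divide the cube according to whether $n\in I$. The two halves are cubes on $[j]$, with top cohomology $M_j(K)$ and $M_j(K(a))/fM_j(K(a))$. The assertion follows from the long exact cohomology sequence and (3.1)(a). ∎

We prove (3.1) by computing with Cousin complexes on the blow-ups of the $\operatorname{Spec}T_I$.

**(3.2).** Let $Y$ be the blow-up of $\operatorname{Spec}B_K$ at its closed points, with exceptional divisor $E$. The $w_l$ define a surjection $\mathcal O_Y^p\to\mathcal O_Y(-E)$. Let $V\subset Y\times\mathbf A^p$ be its kernel, viewed as a geometric vector bundle. Let $V_I$ be the fibre product over $Y$ of copies of $V$ indexed by $I$. It is a regular integral scheme. Where $t$ is an equation for $E$, it is cut out in $Y\times\mathbf A^{p|I|}$ by the $f_j/t$ with $j\in I$. We write $E$ also for its inverse image in $V_I$.

Call a point $x\in V_I$ *vertical* if it lies on $E$, and *horizontal* otherwise. Its *level* is $\dim\mathcal O_x$ if $x$ is horizontal, and $\dim\mathcal O_x-1$ if $x$ is vertical.

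For $I\subset I'$, the *lift* of $x\in V_I$ to $V_{I'}$ is the generic point of the fibre over $x$. Lifting preserves codimension, verticality and specialization. Call a point *primitive* if it is not a lift from a proper subset of its index set.

Every point $x\in V_I$ is the lift of a unique primitive point. Indeed, on the fibre of $V_I\to Y$ through $x$, choose affine coordinates $b_I=(b_j)_{j\in I}$, with one tuple for each factor. Then $x$ is a lift from $J$ exactly when its prime ideal contains all coefficients of its elements, regarded as polynomials in $b_{I\smallsetminus J}$. The subsets $J$ with this property are closed under intersection.

We recall the following from [H, Chapter IV]. An invertible sheaf $\mathcal L$ on a finite-dimensional regular noetherian scheme is resolved by its Cousin complex. This complex is flasque, and its global sections in degree $h$ are $\bigoplus_{\dim\mathcal O_x=h}H^h_x(\mathcal L)$. It arises from the filtration by codimension of support, so it is functorial for flat maps. On a regular local ring it is the minimal injective resolution.

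For $r,m\ge0$, define cubes
$$\widetilde A_{r,I}=\bigoplus_{x}H^r_x(\mathcal O),\qquad \widetilde Z_{r,m,I}=\bigoplus_yH^{r+1}_y\bigl(\mathcal O(-mE)\bigr).$$
Here $x$ ranges over the horizontal points of $V_I$ of level $r$, and $y$ over the vertical points of level $r$. The cube maps send the summand at a point into the summand at its lift. Since $\mathcal O(-mE)=\mathcal O$ off $E$, the Cousin differential of $\mathcal O(-mE)$ gives a map of complexes
$$\partial_m:\widetilde A_r^\bullet\to\widetilde Z_{r,m}^\bullet.$$

**Lemma (3.2.1).** *The complexes $\widetilde A_r^\bullet$ and $\widetilde Z_{r,m}^\bullet$ are direct sums of subcomplexes indexed by primitive points. Each of these subcomplexes has cohomology only in degree $n$.*

*Proof.* The subcomplex belonging to a primitive point $x\in V_J$ consists of the summands at its lifts $x_I$, for $I\supset J$. The local homomorphism $\mathcal O_x\to\mathcal O_{x_I}$ is flat, and its closed fibre is the field $\kappa(x)(b_{I\smallsetminus J})$. So the summand at $x_I$ is obtained from the summand at $x$ by base change. The latter is a directed union of modules of finite length. We are therefore reduced to the following claim: *for any field $\kappa$ and finite tuples of indeterminates $b_1,\dots,b_u$, the cube $I\mapsto\kappa(b_I)$ on $[u]$ has cohomology only in degree $u$.*

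The claim is trivial for $u=0$. Taking constant terms of Laurent expansions, one variable at a time, gives an additive retraction $F(b_u)\to F$ which is natural in the field $F$. So the cube $\kappa(b_I)$ on $[u-1]$ is a direct summand of the cube $\kappa(b_u)(b_I)$ on $[u-1]$. The complex of the cube on $[u]$ is quasi-isomorphic to the complex of the complementary summand, shifted up by one degree. Now use induction on $u$, over the field $\kappa(b_u)$. ∎

**Lemma (3.2.2).** *Let $y\in V_I$ be vertical of level $r\ge1$, and let $z\in\widetilde A_{r,I}$. Suppose that the $y$-component of $\partial_mz$ vanishes for every $m$. Then $z$ has zero component at every point that specializes to $y$.*

*Proof.* Put $O=\mathcal O_y$, let $t\in O$ be an equation for $E$, and let $\omega$ be the part of $z$ supported on $\operatorname{Spec}O$. The element $t$ acts bijectively on the horizontal summands. The hypothesis says that every $t^{-m}\omega$ is a cocycle of degree $r$ in the Cousin complex of $O$.

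Choose an ideal $\mathfrak a$ of height $r$ that annihilates $\omega$. No nonzero cochain of degree $r-1$ is annihilated by $\mathfrak a$. Hence the $r$-cocycles annihilated by $\mathfrak a$ form the finitely generated module $W=\operatorname{Ext}^r_O(O/\mathfrak a,O)$. It contains all the $t^{-m}\omega$, so $\omega\in\bigcap_mt^mW=0$. ∎

**(3.3).** The ring $B_{K(a_I)}$ is a localization of $B_K[a_I]$. Put
$$Y_I=V_I\otimes_{B_K[a_I]}B_{K(a_I)}.$$
This is a subspace of $V_I$, stable under generization and with the same local rings. We call its points *admissible*. The projections $V_{I'}\to V_I$ map $Y_{I'}$ into $Y_I$.

The equations $f_j/t$ show that $Y_I$ is the blow-up of the regular scheme $\operatorname{Spec}T_I$ at its closed points. Therefore
$$\mathbf R\Gamma(Y_I,\mathcal O)=T_I.\tag{3.3.1}$$
The exceptional divisor of $Y_I$ is a disjoint union of projective spaces, of dimensions $d_\nu-|I|-1$. It is a Cartier divisor containing every closed point of $Y_I$. By the principal ideal theorem, *every admissible horizontal point specializes to an admissible vertical point of the same level.*

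**Lemma (3.3.2).** *Let $x\in V_I$ have level $r$, and let $x'$ be its lift to $V_{I'}$, where $|I'|\le n-r$. Then $x$ is admissible if and only if $x'$ is.*

*Proof.* If $x'$ is admissible, then so is its image $x$. For the converse, the preceding observation lets us assume that $x$ is vertical. Its closure in $Y_I$ is then a projective variety of dimension
$$d_\nu-|I|-1-r\ \ge\ n-r-|I|\ \ge\ |I'|-|I|.$$
After extension of scalars, this variety meets the intersection of the $|I'|-|I|$ hyperplanes defined by the $f_j$ with $j\in I'\smallsetminus I$. A point of the intersection is an admissible specialization of $x'$. So $x'$ is admissible. ∎

Let $A_r^\bullet$ and $Z_{r,m}^\bullet$ be the quotients of $\widetilde A_r^\bullet$ and $\widetilde Z_{r,m}^\bullet$ obtained by discarding the summands at inadmissible points. The maps $\partial_m$ pass to these quotients. By (3.3.2), in degrees $\le n-r$ the quotients coincide with the direct summands indexed by the admissible primitive points. So (3.2.1) gives
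$$H^q(A_r^\bullet)=H^q(Z^\bullet_{r,m})=0\qquad(q<n-r).\tag{3.3.3}$$

**Lemma (3.3.4).** *For $0\le r\le n$, the map*
$$(\partial_m)_m:\ H^{n-r}(A_r^\bullet)\longrightarrow\prod_{m\ge0}H^{n-r}(Z^\bullet_{r,m})$$
*is injective.*

*Proof.* Let $z\in A_r^{n-r}$ be such that $\partial_mz$ is a coboundary in $Z^\bullet_{r,m}$ for every $m$. We show that $z$ is a coboundary.

*Suppose $r\ge1$.* Regard $z$ as an element of $\widetilde A_r^{n-r}$ supported at admissible points. We claim that $\delta z=0$ in $\widetilde A_r^\bullet$.

Suppose that $\delta z$ has a nonzero component at $x'\in V_{I'}$. Then $x'$ is the lift of an admissible point $x$. Choose an admissible vertical specialization $y$ of $x$ of level $r$. Its lift $y'\in V_{I'}$ is a specialization of $x'$. The summand of $\widetilde Z^\bullet_{r,m}$ to which $y'$ belongs is indexed by an admissible primitive point. By hypothesis, the component of $\partial_mz$ in that summand is a coboundary, so it is killed by $\delta$. Thus the $y'$-component of $\partial_m\delta z=\delta\partial_mz$ vanishes for all $m$. This contradicts (3.2.2), and proves the claim.

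Since $n-r<n$, Lemma (3.2.1) shows that $z$ is a coboundary in $\widetilde A_r^\bullet$, and hence in $A_r^\bullet$.

*Suppose $r=0$.* Here $A_{0,I}$ is the function field $F_I=K(X)(b_I)$ of $V_I$. Fix a component of $E\subset Y$, and let $\operatorname{ord}$ denote the order along its inverse image in any fibre power of $V$. The hypothesis implies that, for every $m$, the function $z\in F_{[n]}$ differs from an element of $\sum_jF_{[n]\smallsetminus\{j\}}$ by a function of order at least $m$.

On the $2n$-th fibre power of $V$, with generic fibre coordinates $b_j^0,b_j^1$, consider the rational function
$$\Delta z=\sum_{\epsilon\in\{0,1\}^n}(-1)^{\epsilon_1+\dots+\epsilon_n}\,z(b_1^{\epsilon_1},\dots,b_n^{\epsilon_n}).$$
The operator $\Delta$ annihilates each $F_{[n]\smallsetminus\{j\}}$. It does not decrease $\operatorname{ord}$, being a signed sum of pull-backs along smooth $Y$-morphisms. So $\operatorname{ord}\Delta z\ge m$ for all $m$, and $\Delta z=0$.

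In this identity, specialize the $b_j^1$ to values in the infinite field $K(X)$ at which no denominator vanishes identically. The result expresses $z$ as an element of $\sum_jF_{[n]\smallsetminus\{j\}}$, as required. ∎

**(3.4). Proof of Proposition (3.1).** The global Cousin complexes of the $\mathcal O_{Y_I}$ form a cube of complexes. By (3.3.1), its total complex $C^\bullet$ is quasi-isomorphic to $T^\bullet$.

The summands at points of level $\ge r$ form a subcomplex of $C^\bullet$. This gives a finite filtration, whose $r$-th graded piece $G_r^\bullet$ fits into exact sequences
$$H^{q-r-1}(Z_{r,0}^\bullet)\to H^q(G_r^\bullet)\to H^{q-r}(A_r^\bullet)\xrightarrow{\ \partial_0\ }H^{q-r}(Z_{r,0}^\bullet).$$
By (3.3.3), $H^q(G_r^\bullet)=0$ for $q<n$. This proves (a). It also shows that $H^n(C^\bullet)$ has a finite filtration whose factors embed in the modules
$$W_r:=H^n(G_r^\bullet)=\ker\bigl(\partial_0:H^{n-r}(A_r^\bullet)\to H^{n-r}(Z_{r,0}^\bullet)\bigr)\qquad(0\le r\le n).$$

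Multiplication by $w_1^m$ maps $\mathcal O$ into $\mathcal O(-mE)$. It induces a map $\mu_m:Z^\bullet_{r,0}\to Z^\bullet_{r,m}$ with $\partial_m(w_1^m\zeta)=\mu_m\partial_0\zeta$. Thus $\partial_m$ annihilates $w_1^mW_r$. By (3.3.4), $\bigcap_mw_1^mW_r=0$. This proves (b). ∎

## 4. Vanishing over large fields

We keep the notation of §3. The functors $K\mapsto M_j(K)$ commute with directed unions of fields. By (1.1),
$$M_j(K)=M_j(K')\otimes_{K'}K\qquad\text{when $K$ is algebraic over $K'$.}\tag{4.1}$$

For a subfield $L\subset K$, put $S_L=L[X]\smallsetminus\{0\}$. For a $B_K$-module $M$, put
$$\mathcal E^i_L(M):=\operatorname{Ext}^i_{L[X]}(L(X),M)=\operatorname{Ext}^i_{B_K}(S_L^{-1}B_K,M).$$
Proposition (2.1) is the case $j=0$, $L=K$ of the next statement.

**Proposition (4.2).** *Let $j,m\ge0$ satisfy $j+m<d$, and let $L\subset K$ be fields. If $m\ge1$, assume that $|L|\ge\aleph_m$. Then $\mathcal E^i_L(M_j(K))=0$ for all $i\le m$.*

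*Proof.* We use induction on $m$. The image of an $L[X]$-linear map $L(X)\to M_j(K)$ is $w_1$-divisible, so it is zero by (3.1)(b). This settles $m=0$.

Let $m\ge1$. Choose a subfield $L'\subset L$ of cardinality $\aleph_{m-1}$, and put
$$M=M_j(K),\qquad H=\mathcal E^m_{L'}(M).$$
By induction, $\mathcal E^i_{L'}(M)=0$ for $i<m$. Since $S_{L'}\subset S_L$, we have
$$\mathbf R\mathrm{Hom}(S_L^{-1}B_K,M)\cong\mathbf R\mathrm{Hom}\bigl(S_L^{-1}B_K,\ \mathbf R\mathrm{Hom}(S_{L'}^{-1}B_K,M)\bigr).$$
Hence $\mathcal E^i_L(M)=0$ for $i<m$, and $\mathcal E^m_L(M)=\operatorname{Hom}(S_L^{-1}B_K,H)$. It suffices to prove that an element $\xi\in\bigcap_{f\in S_L}fH$ is zero.

The $L'[X]$-module $L'(X)$ has a free resolution whose terms have rank at most $\aleph_{m-1}$. A cocycle representing $\xi$ is therefore given by at most $\aleph_{m-1}$ elements of $M$, subject to at most $\aleph_{m-1}$ linear relations. So there is a field $K_1$ of cardinality $\aleph_{m-1}$, with $L'\subset K_1\subset K$, such that $\xi$ comes from $\mathcal E^m_{L'}(M_j(K_1))$.

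Because $|L|>|K_1|$, we can choose $a=(a_1,\dots,a_p)$ in $L$ algebraically independent over $K_1$. Put $f=\sum a_lw_l\in S_L$. Let $K'$ be generated over $K_1$ by a transcendence basis of $K$ over $K_1(a)$. Then $a$ is algebraically independent over $K'$, the field $K$ is algebraic over $K'(a)$, and $\xi$ is the image of some
$$\xi'\in\mathcal E^m_{L'}(M_j(K')).$$

Since $\xi\in fH$, the image of $\xi'$ in $\mathcal E^m_{L'}(M/fM)$ is zero. By (4.1), the natural map from
$$\overline M:=M_j(K'(a))/fM_j(K'(a))$$
to $M/fM$ is a split injection. So the image of $\xi'$ in $\mathcal E^m_{L'}(\overline M)$ is already zero.

Corollary (3.1.1) gives an exact sequence
$$\mathcal E^{m-1}_{L'}(M_{j+1}(K'))\to\mathcal E^m_{L'}(M_j(K'))\to\mathcal E^m_{L'}(\overline M).$$
Its first term vanishes by induction, because $(j+1)+(m-1)<d$. Thus $\xi'=0$, and so $\xi=0$. ∎

Proposition (2.1), and with it Theorem (0.2), is now proved.

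## 5. Some consequences

We return to an arbitrary family $(d_\nu)_{\nu\in N}$. The first corollary uses the passage from $Q$ to other localizations noted in [ST, Remark 2.7].

**Corollary (5.1).** *Under the hypotheses of (0.2.1), for every prime $\mathfrak p$ there are infinitely many $i$ with $\operatorname{Ext}^i_R(R_\mathfrak p,R)\ne0$. Moreover, $R$ has no finite pure-injective resolution.*

*Proof.* We have
$$\mathbf R\mathrm{Hom}_R(Q,R)\cong\mathbf R\mathrm{Hom}_{R_\mathfrak p}\bigl(Q,\ \mathbf R\mathrm{Hom}_R(R_\mathfrak p,R)\bigr).$$
The left side has unbounded cohomology, and $R_\mathfrak p$ has finite global dimension. So the inner complex on the right has unbounded cohomology. For the second assertion, $Q$ is flat, so a pure-injective resolution of $R$ computes $\operatorname{Ext}^\bullet_R(Q,R)$. ∎

**Corollary (5.2).** *The map $R\to\varprojlim_{h\ne0}R/hR$ is bijective if and only if $k$ is uncountable and all $d_\nu\ge2$. For $i\ge1$, the derived limit $\varprojlim^i_{h\ne0}R/hR$ is nonzero if and only if $i+1=\min(e,c+1)$ for some $e\in D$.*

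*Proof.* Since $Q=\varinjlim h^{-1}R$, we have $\operatorname{Ext}^i(Q,R)=\varprojlim^i hR$. Apply Theorem (0.2) to the long exact sequence of derived limits for $0\to hR\to R\to R/hR\to0$. ∎

**Corollary (5.3).** *Let $\Sigma$ be a nonempty set of positive integers which is finite or contains $2$. There is a regular noetherian domain $R$, with fraction field $Q$, such that*
$$\{\,i\mid\operatorname{Ext}^i_R(Q,M)\ne0\,\}=\Sigma$$
*for every finitely generated $R$-module $M$ of positive rank.*

*Proof.* Let the $d_\nu$ enumerate $\Sigma$, and take $|k|\ge\aleph_\omega$. Then $D=\Sigma$ and $c=\infty$. A finitely generated module $M$ of rank $r$ contains a copy of $R^r$ whose cokernel is annihilated by a nonzero element of $R$. The functor $\mathbf R\mathrm{Hom}(Q,-)$ vanishes on that cokernel. Hence $\operatorname{Ext}^i(Q,M)\cong\operatorname{Ext}^i(Q,R)^r$, and Theorem (0.2) applies. ∎

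## References

[BIK] D. J. Benson, S. B. Iyengar and H. Krause, *Colocalizing subcategories and cosupport*, J. Reine Angew. Math. **673** (2012), 161–207.

[G] L. Gruson, *Dimension homologique des modules plats sur un anneau commutatif noethérien*, Symposia Mathematica XI, Academic Press, 1973, 243–254.

[H] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. **20**, Springer, 1966.

[M] E. Matlis, *Cotorsion modules*, Mem. Amer. Math. Soc. **49** (1964).

[Na] M. Nagata, *Local Rings*, Interscience, 1962.

[Nk] T. Nakamura, *Cosupports and minimal pure-injective resolutions of affine rings*, J. Algebra **540** (2019), 306–316.

[O1] B. L. Osofsky, *Homological dimension and the continuum hypothesis*, Trans. Amer. Math. Soc. **132** (1968), 217–230.

[O2] B. L. Osofsky, *Upper bounds on homological dimensions*, Nagoya Math. J. **32** (1968), 315–322.

[ST] K. A. Sather-Wagstaff and J. Totushek, *Cohomology of localizations of commutative, noetherian rings*, arXiv:2612.48791.

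[T] P. Thompson, *Cosupport computations for finitely generated modules over commutative noetherian rings*, J. Algebra **511** (2018), 249–269.
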